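# A hook formula for invariant generalized functions supported on a conjugacy class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Gourevitch introduced a series that counts, by transversal order, the invariant generalized functions supported on an orbit. They studied it for the adjoint action of $GL_3(\mathbb C)$. We compute it for every adjoint orbit and every conjugacy class of $GL_n(\mathbb R)$, $GL_n(\mathbb C)$, $GL_n(\mathbb H)$, $U(p,q)$, $O(p,q)$ and $Sp_{2n}(\mathbb R)$. The principal symbols of these generalized functions form a polynomial algebra, with explicit generators indexed by boxes of Young diagrams.

## 1. Introduction

Let a real algebraic group $K$ act on a real algebraic manifold $Z$, and let $O=Kx$. Let $\mathcal E_x$ be the space of $K$-invariant tempered generalized functions on $Z\setminus(\bar O\setminus O)$ supported on $O$. It carries the Bruhat filtration $F_k$ by transversal order. Following [AG], put

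$$\bar{\mathfrak G}_x(t)=\sum_{k\ge0}\dim(F_k\mathcal E_x/F_{k-1}\mathcal E_x)\,t^k .$$

### Previous results

Aizenbud and Gourevitch [AG] proved the bound

$$\dim F_k\mathcal E_x/F_{k-1}\mathcal E_x\le\dim(\operatorname{Sym}^kN_x)^{K_x},\tag{1}$$

where $N_x$ is the normal space to the orbit. They showed that equality holds for reductive stabilizers and for orbits that are fibres of an invariant submersion. Their Theorem 7.1 treats the adjoint orbits of $GL_3(\mathbb C)$, using a direct computation on a slice. I know of no computation for all orbits in higher rank.

For nilpotent orbits there is also a grading by homogeneity, which is understood in all types. Hotta–Kashiwara [HK] and Wallach [W] relate it to Springer representations. Etingof–Schedler [ES] and Bellamy–Schedler [BS] determine the corresponding graded spaces of Poisson traces on Slodowy slices. These results give the specialization $t=1$ of formula (4) below. They do not compute the transversal order, which is the specialization $q=1$.

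### The new result

A box $s=(i,j)$ of a partition $\lambda$ has arm $a(s)=\lambda_i-j$, leg $l(s)=\lambda'_j-i$, and hook length $h(s)=a(s)+l(s)+1$. Here $\lambda'$ is the transposed partition.

Let $K$ be a finite product of groups from the list

$$GL_n(\mathbb R),\quad GL_n(\mathbb C),\quad GL_n(\mathbb H),\quad U(p,q),\quad O(p,q),\quad Sp_{2n}(\mathbb R).$$

Let $x$ be an element of $K$ or of its Lie algebra $\mathfrak k$. The centralizer $L$ of the semisimple part of $x$ is again such a product. Its complexification is a product of groups $G_\nu$, each of the form $GL_N(\mathbb C)$, $O_N(\mathbb C)$ or $Sp_N(\mathbb C)$. A factor $GL_m(\mathbb C)$ of $L$ contributes two of the $G_\nu$.

Let $\lambda^\nu$ be the Jordan type in $G_\nu$ of the nilpotent or unipotent part of $x$. Let $\Lambda_\nu$ be the set of all boxes of $\lambda^\nu$ if $G_\nu$ is general linear, and the set of boxes of **even hook length** otherwise.

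**Theorem A.** *For the conjugation action of $K$ on $K$ or on $\mathfrak k$, and for every $x$,*

$$\bar{\mathfrak G}_x(t)=\prod_\nu\ \prod_{s\in\Lambda_\nu}\frac1{1-t^{\,l(s)+1}} .$$

*If all the $G_\nu$ are general linear, then (1) is an equality for every $k$.*

Consequently the invariant $\overline{Ddim}$ of [AG] equals the rank of $\mathfrak k\otimes_{\mathbb R}\mathbb C$, and $\overline{Ddeg}=\prod_{\nu,s}(l(s)+1)^{-1}$.

For $K=GL_n(\mathbb C)$, let $d_1\ge d_2\ge\cdots$ be the degrees of the invariant factors of $x$. The theorem then reads

$$\bar{\mathfrak G}_x(t)=\prod_{i\ge1}(1-t^i)^{-2d_i}.$$

For $n=3$ this agrees with three of the four series in the arXiv version of [AG, Theorem 7.1], and corrects the fourth. For Jordan type $(2,1)$ the printed series is $(1-t)^{-6}(1+t)^{-4}(t^2-t+2)^2$. Its constant term is $4$, which contradicts (1). The correct series is $(1-t)^{-6}(1+t)^{-2}$.

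Theorem A follows from Theorem B below, which determines the symbols themselves. The idea is to lift multiplication by certain functions from symbols to generalized functions. We do this by finding a monomial basis for a space of matrix-valued equivariant generalized functions.

We do not treat complex orthogonal and symplectic groups, $Sp(p,q)$, $O^*(2n)$, or exceptional groups. For these, nontrivial local systems on complex orbits also contribute.

## 2. Hook functions

In §§2–4, $V=\mathbb C^N$ and $G$ is $GL(V)$, $O(V)$ or $Sp(V)$, with Lie algebra $\mathfrak g$ of rank $n\ge1$. (Rank zero is trivial.) We fix a nilpotent $e\in\mathfrak g$ of Jordan type $\lambda$. The set of boxes $\Lambda$ is defined as above.

Consider commuting pairs $(x,y)$ in $\operatorname{End}V$ with $x$ nilpotent of type $\lambda$. They form a vector bundle over the $GL(V)$-orbit of $e$. Call a pair *cyclic* if $y$ has a cyclic vector on $V/xV$. This is an open condition. For $s=(i,j)\in\lambda$, put

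$$m_s(x,y)=x^{j-1}y^{i-1}.$$

Let $(x,y)$ be cyclic, and let $v\in V$ lift a cyclic vector. The space $x^{j-1}V/x^jV$ has dimension $\lambda'_j$ and is generated under $y$ by $x^{j-1}v$. Hence the vectors $m_s(x,y)v$ form a basis of $V$, and those in columns $\ge j$ form a basis of $x^{j-1}V$. It follows that the $m_s(x,y)$ form a basis of the algebra generated by $x$ and $y$.

**Definition.** For $s=(i,j)$, let $c_s(x,y)$ be the coefficient of $x^{\lambda_i-1}y^{i-1}$ in the expansion of $x^{j-1}y^{\lambda'_j}$ in this basis.

These functions come from Haiman's coordinates on the Hilbert scheme of the plane [Ha]. They are regular on the cyclic locus and invariant under conjugation, and

$$c_s(ux,ty)=u^{-a(s)}t^{\,l(s)+1}c_s(x,y).\tag{2}$$

We write $c_s(y)=c_s(e,y)$, and call $y$ cyclic if $(e,y)$ is.

**Lemma 1.** *The map $c=(c_s)_{s\in\lambda}$ is a submersion at every cyclic $y\in\mathfrak{gl}(V)_e$.*

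*Proof.* First identify $V$ with the quotient of $\mathbb C[\mathsf x,\mathsf y]$ by the monomials outside $\lambda$. Let $e$ and $y_0$ be multiplication by $\mathsf x$ and $\mathsf y$.

For $s=(i,j)$ with arm $a$ and leg $l$, define a $\mathbb C[\mathsf x]$-linear map $u_s$ by $\mathsf y^{i+l-1}\mapsto\mathsf x^a\mathsf y^{i-1}$, sending the other powers of $\mathsf y$ to zero. It is well defined because $\lambda_{i+l}+a\ge\lambda_i$. Modulo $\epsilon^2$,

$$(y_0+\epsilon u_s)^m\cdot1=\begin{cases}\mathsf y^m+\epsilon\,\mathsf x^a\mathsf y^{m-l-1},&m\ge i+l,\\ \mathsf y^m,&m<i+l.\end{cases}$$

Thus at $y_0$ we have $dc_{s'}(u_s)=1$ if $s'$ has the same arm and leg as $s$ and lies in a row $\ge i$. Otherwise $dc_{s'}(u_s)=0$. Distinct boxes with the same arm lie in distinct rows, so this matrix is unitriangular. Hence $c$ is a submersion at $y_0$.

Now let $y$ be any cyclic element, and write the pair $(e,ty)$ in the basis $m_s(e,ty)v$. Each operator moves a box one step, unless that step leaves the diagram. For those steps, note that:

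- $e^{\lambda_i}y^{i-1}v\in e^{\lambda_i}V$ involves only basis monomials of $y$-degree less than $i-1$;
- $e^{j-1}y^{\lambda'_j}v\in e^{j-1}V$ involves only basis monomials of $y$-degree less than $\lambda'_j$.

So as $t\to0$ the two matrices tend to those of $(e,y_0)$. The set of cyclic pairs at which $c$ is a submersion in the second variable is open. It is stable under conjugation and under scaling of $y$. It contains $(e,y_0)$, and therefore contains $(e,y)$. ∎

**Lemma 2.** *A generic $y\in\mathfrak g_e$ is cyclic. The functions $c_s$, $s\in\Lambda$, are algebraically independent on $\mathfrak g_e$.*

*Proof.* For $GL(V)$ this follows from Lemma 1. Otherwise $\mathfrak g$ is the fixed space of $\sigma(A)=-A^*$, where $*$ is the adjoint.

There is an orthogonal decomposition $V=\bigoplus_dV_d$ with $V_d=U_d\otimes\mathbb C[\mathsf x]/(\mathsf x^d)$. Here $e$ acts by $\mathsf x$, and $U_d$ has a nondegenerate symmetric or alternating form. Choose skew-adjoint operators $A_d$ on $U_d$ with simple spectrum, such that no two share a nonzero eigenvalue. Let $d_1>\dots>d_r$ be the indices with $\ker A_d\ne0$. These kernels are lines.

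Tensor the maps $U_{d_i}\to\ker A_{d_i}\cong\ker A_{d_{i+1}}$ (spectral projection, then any isomorphism) with the quotient maps of truncated polynomial rings. Let $u\in\mathfrak{gl}(V)_e$ be the sum of the resulting maps $V_{d_i}\to V_{d_{i+1}}$. The operator $\sigma(u)$ commutes with $e$ and maps shorter Jordan blocks to longer ones. So it vanishes on $V/eV$. Hence $y=\sum A_d+u+\sigma(u)\in\mathfrak g_e$ has one Jordan block for each eigenvalue on $V/eV$, and is cyclic.

Taking adjoints of polynomial relations and using (2) gives $c_s\circ\sigma=(-1)^{h(s)}c_s$ near $y$. So for even $h(s)$, the differential $d_yc_s$ vanishes on the $(-1)$-eigenspace of $\sigma$. By Lemma 1, these differentials remain linearly independent on $\mathfrak g_e$. ∎

**Lemma 3.** *If $G=GL(V)$, every element of $\mathbb C[\mathfrak g_e]^{G_e}$ is a polynomial in the $c_s$.*

*Proof.* Let $\Sigma=\{y_0+\sum z_su_s\}$. Rescaling the powers of $\mathsf y$ shows that $t(y_0+\sum z_su_s)$ is $G_e$-conjugate to $y_0+\sum t^{l(s)+1}z_su_s$. So all points of $\Sigma$ are cyclic, and $c|_\Sigma$ is a homogeneous map of positively graded affine spaces. Its differential at the origin is invertible, so it is an isomorphism.

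The stabilizer of $y_0$ in $G_e$ has dimension $N$. The tangent space to $G_ey_0$ is therefore $\ker d_{y_0}c$, which is complementary to $\Sigma$. Hence $G_e\Sigma$ is dense in $\mathfrak g_e$. An invariant polynomial agrees on $\Sigma$, and so everywhere, with a polynomial in the $c_s$. ∎

## 3. The algebra of symbols

Let $O=Ge$, and let $i$ be its closed embedding in $U=\mathfrak g\setminus(\bar O\setminus O)$. Let $D$ be the Weyl algebra of $\mathfrak g$. Put

$$\mathcal B=\Gamma(U,i_+\omega_O),\qquad M=\mathcal B^G .$$

Thus $\mathcal B$ is the space of algebraic delta distributions along $O$. We make it a left $D$-module by transposition. The Liouville form of $O$ gives an element $\delta\in M$.

Use the form $(A,B)=\operatorname{tr}AB$ on $\mathfrak{gl}(V)$, and $\frac12\operatorname{tr}AB$ in the other cases. For dual bases $w_r,w^r$ of $\mathfrak g$, define matrices with entries in $D$:

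$$X=\sum_rw^r\,(w_r,\cdot),\qquad Y=-\sum_rw^r\,\partial_{w_r}.$$

Let $F_k\mathcal B$ be the filtration by transversal order. We trivialize $\omega_O$ by $\delta$. An element of $F_k\mathcal B$ then has a symbol, which is a function of degree $k$ in $y$ on the conormal bundle

$$\{(x,y)\in O\times\mathfrak g:[x,y]=0\}.$$

We choose the sign so that $X$ and $Y$ act on symbols as $x$ and $y$. The symbol of an invariant element is determined by its restriction to $x=e$. This gives an embedding $\operatorname{gr}M\subset\mathbb C[\mathfrak g_e]^{G_e}$. Similarly, symbols of elements of $(\mathcal B\otimes\operatorname{End}V)^G$ are polynomial maps $\mathfrak g_e\to\operatorname{End}V$.

Dilations give $\mathcal B$ a grading compatible with $F$, normalized by

$$\deg X=-1,\qquad\deg Y=1,\qquad\deg\delta=0.$$

We call this grading the *degree*, as opposed to the *order*. We write $[E]$ for the Hilbert series in $q$ of a graded space $E$. By (2), $c_s$ has degree $h(s)$.

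Complete $e$ to an $\mathfrak{sl}_2$-triple. A coordinate on the weight $m\ge0$ part of $\mathfrak g_e$ has degree $1+m/2>0$. So the graded pieces of $\mathcal B^{G^\circ}$ are finite-dimensional and vanish in negative degrees.

**Theorem B.** *The functions $c_s$, $s\in\Lambda$, are algebraically independent polynomials on $\mathfrak g_e$, and*

$$\operatorname{gr}M=\mathbb C[c_s:s\in\Lambda].\tag{3}$$

*In particular, with $t$ recording order and $q$ recording degree, the Hilbert series of $\operatorname{gr}M$ is*

$$\prod_{s\in\Lambda}\frac1{1-t^{\,l(s)+1}q^{h(s)}}.\tag{4}$$

*For $G=GL(V)$ we have $\operatorname{gr}M=\mathbb C[\mathfrak g_e]^{G_e}$.*

The last assertion concerns the adjoint invariants of $\mathfrak g_e$. The coadjoint invariants, studied in [PPY], are a different algebra.

Let $C\subset(\mathcal B\otimes\operatorname{End}V)^G$ be the span of all $w(X,Y)\xi$, where $w$ is a noncommutative word and $\xi\in M$. For a partition $\mu$ put

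$$R_\mu(q)=\sum_{(i,j)\in\mu}q^{i-j}.$$

The following proposition is proved in §4. It concerns only the degree, and its first formula is essentially known [HK, BS].

**Proposition 4.** *We have $[M]=\prod_{s\in\Lambda}(1-q^{h(s)})^{-1}$. Moreover $[C]\le R_\lambda(q)[M]$ coefficientwise.*

*Proof of Theorem B.* Consider the map

$$\Phi:\bigoplus_{(i,j)\in\lambda}M\longrightarrow C,\qquad(\xi_{ij})\longmapsto\sum X^{j-1}Y^{i-1}\xi_{ij}.$$

For a nonzero tuple let $r=\max(\operatorname{ord}\xi_{ij}+i-1)$. Let $p_{ij}$ be the symbol of $\xi_{ij}$ in order $r-i+1$. The symbol of the image in order $r$ is

$$\sum p_{ij}(y)\,e^{j-1}y^{i-1}.$$

This is nonzero, because a generic $y\in\mathfrak g_e$ is cyclic. So $\Phi$ is injective, and the image of the tuple has order exactly $r$.

Shift the degree of the summand $(i,j)$ by $i-j$. Then $\Phi$ preserves degree, and its source has Hilbert series $R_\lambda(q)[M]$. By Proposition 4, $\Phi$ is bijective.

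Now let $\xi\in M$ have order $k$ and symbol $p$, and fix a box $s=(i,j)$. Write

$$X^{j-1}Y^{\lambda'_j}\xi=\Phi((\xi_{ab})).$$

The left side has order at most $k+\lambda'_j$. By the first paragraph, $\operatorname{ord}\xi_{ab}\le k+\lambda'_j-a+1$. Taking symbols gives

$$p(y)\,e^{j-1}y^{\lambda'_j}=\sum_{(a,b)\in\lambda}p_{ab}(y)\,e^{b-1}y^{a-1},\qquad p_{ab}\in\operatorname{gr}M .$$

Comparing coefficients at cyclic $y$, we get $c_sp=p_{i,\lambda_i}\in\operatorname{gr}M$.

So $\operatorname{gr}M$ is stable under multiplication by each $c_s$. It contains $1$, the symbol of $\delta$. Hence the $c_s$ are polynomials and $\operatorname{gr}M\supset\mathbb C[c_s:s\in\Lambda]$. By Lemma 2 and Proposition 4, both sides have the same Hilbert series in $q$. This proves (3) and (4). The last assertion follows from Lemma 3. ∎

## 4. Proof of Proposition 4

### 4.1. Notation and quoted results

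We refer to $GL_n$, $O_{2n+1}$, $Sp_{2n}$ and $O_{2n}$ as types A, B, C and D. Let $\mathfrak h$ be the diagonal Cartan subalgebra, with coordinates $y_1,\dots,y_n$. Let $W=S_n$ in type A, and let $W$ be the group of all signed permutations otherwise. The Weyl group $W^\circ$ of $G^\circ$ equals $W$, except in type D, where it has index two.

Let $W'\subset W$ be the stabilizer of $y_1$. Let $\pi$ and $\pi'$ be the averaging idempotents of $W$ and $W'$. Outside type A, let $s_1$ change the sign of $y_1$, and put $\pi_\pm=\pi'(1\pm s_1)/2$.

Let $T_i$ be the Dunkl operators of the root system of $\mathfrak g$ with all parameters equal to $1$:

$$T_i=\partial_i+\sum_{\gamma>0}\frac{\partial_i\gamma}{\gamma}(1-s_\gamma).$$

The $y_i$, the $T_i$ and $W$ generate a rational Cherednik algebra $H\subset\operatorname{End}\mathbb C[\mathfrak h]$. In type D the sign changes have parameter $0$. Put $\mathcal A=\pi H\pi$. We use the following results.

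**(a)** [LS] An element of $D$ that annihilates $\mathbb C[\mathfrak g]^{G^\circ}$ lies in the left ideal generated by the adjoint vector fields. It suffices to annihilate $\mathbb C[\mathfrak g]^G$, since $\mathfrak h/W^\circ\to\mathfrak h/W$ is generically étale.

**(b)** [BEG, §§1–2] Filtering by total degree in the $y_i$ and $T_i$ gives $\operatorname{gr}H=\mathbb C[\mathfrak h\oplus\mathfrak h]\rtimes W$. For integer parameters, the standard modules $\Delta(\tau)=\mathbb C[\mathfrak h]\otimes\tau$, $\tau\in\operatorname{Irr}W$, are simple. Every module on which the $T_i$ act locally nilpotently is then a direct sum of them. For any parameters $k$, the localization of $\Delta(\tau)$ is the KZ connection. Its monodromy factors through the Hecke algebra with parameters $\exp(\pm2\pi\sqrt{-1}\,k)$, the sign depending on conventions.

**(c)** [HK, §5] Consider the minimal extension to $\mathfrak g$ of the delta module of a nilpotent $G^\circ$-orbit. On the regular semisimple set, its Fourier transform is the connection associated with the $W^\circ$-covering and the representation $\chi\otimes\operatorname{sgn}$. Here $\chi$ is the Springer representation of the orbit, normalized to be trivial for the regular orbit.

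**(d)** [Ca, §13.3] In type A, $\chi$ is labelled by $\lambda$. In the other types, pad $\lambda$ with zeros to $k$ parts, with $k$ odd in type B and even in types C and D. Call the numbers $\lambda_i+k-i$ its *beads*. Write the odd beads as $2a+1$ and the even beads as $2b$. The numbers $a$ are the beads of a partition $\alpha$ with $\lceil k/2\rceil$ parts. The numbers $b$ are the beads of a partition $\beta$ with $\lfloor k/2\rfloor$ parts. Then $\chi$ is labelled by $(\alpha,\beta)$, where $((n),\varnothing)$ is the trivial representation. In type D the pair is unordered, and the two very even orbits of type $\lambda$ give the two constituents of $(\alpha,\alpha)$.

The pair $(\alpha,\beta)$ is the $2$-quotient of $\lambda$. So the even hook lengths of $\lambda$ are twice the hook lengths of $\alpha$ and $\beta$.

### 4.2. Radial parts

We now view $D$ through the Fourier transform, as the algebra of differential operators in the variable $Y$. Then $X=\sum w^r\partial_{w_r}$. The adjoint vector fields are unchanged.

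Index a weight basis of $V$ by $1,\dots,n$ in type A and by $\pm1,\dots,\pm n$ otherwise, adding the index $0$ in type B. Put $y_{-a}=-y_a$, $\partial_{-a}=-\partial_a$, $y_0=0$ and $\partial_0=0$.

An equivariant map $F:\mathfrak g\to\operatorname{End}V$ is determined by its restriction to $\mathfrak h$, which is a $W$-equivariant diagonal matrix $(F_a)$. We claim that

$$(YF)_a=y_aF_a,\qquad(XF)_a=\partial_aF_a+\sum_{b\ne a}m_{ab}\frac{F_a-F_b}{y_a-y_b}.\tag{5}$$

Here $m_{ab}=1$, except that $m_{a,-a}=2$ in type C and $m_{a,-a}=0$ in types B and D.

Indeed, take root vectors with $(E_\gamma,E_{-\gamma})=1$. Equivariance gives $\partial_{E_\gamma}F=-[E_\gamma,F]/\gamma$ on $\mathfrak h$. The root $\gamma=y_b-y_a$ therefore contributes the term shown, with $m_{ab}$ the eigenvalue of $E_{-\gamma}E_\gamma$ on the $a$-th basis vector. These eigenvalues are as stated.

Let $\mathcal P$ be the span of the operators

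$$f\longmapsto w(X,Y)(Qf\cdot\mathrm{Id}),\qquad Q\in D^G,\quad w\text{ a word},$$

acting on $\mathbb C[\mathfrak g]^G=\mathbb C[\mathfrak h]^W$. In type B, write $\mathcal P=\mathcal P_+\oplus\mathcal P_-$ according to the parity of the length of $w$.

**Lemma 5.** *The image of $D^G$ in $\operatorname{End}\mathbb C[\mathfrak h]^W$ is $\mathcal A$. In types A, C and D, there is an isomorphism of graded right $\mathcal A$-modules $\mathcal P\cong\pi'H\pi$. In type B, $\mathcal P_-\cong\pi_-H\pi$, and there is a complex of right $\mathcal A$-modules*

$$\pi_+H\pi\xrightarrow{\ (y_1,\,-T_1,\,-2n\pi)\ }\pi_-H\pi\oplus\pi_-H\pi\oplus\mathcal A\xrightarrow{\ (X,\,Y,\,\mathrm{Id})\ }\mathcal P_+\tag{6}$$

*whose second map is surjective.*

*Proof.* By the first fundamental theorem [Pr], applied to $\operatorname{gr}D$, the algebra $D^G$ is generated by the traces of words in $X,Y$.

Let $x_i$ be the class of $T_i$ in $\operatorname{gr}H$. By Weyl's theorem, $\mathbb C[\mathfrak h\oplus\mathfrak h]^W$ is generated by the sums $\sum_ix_i^ay_i^b$, with $a+b$ even outside type A. Applying this to $W'$ as well shows that the $W'$-invariants are generated over the $W$-invariants by $x_1$ and $y_1$.

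In types A, C and D, the map $F$ is determined by $F_1$. Formula (5) says that $X$ and $Y$ act on $F_1$ as $T_1$ and $y_1$. Also $\operatorname{tr}F=N\pi F_1$. Thus the image of $D^G$ lies in $\mathcal A$, and $\mathcal P\subset\pi'H\pi$. Both inclusions are equalities, by the previous paragraph and induction on the filtration.

In type B, for $f\in\pi_-\mathbb C[\mathfrak h]$ let $\langle f\rangle$ be the equivariant diagonal matrix with $F_1=f$ and $F_0=0$. For $g\in\pi_+\mathbb C[\mathfrak h]$, the definition of $T_1$ gives

$$T_1y_1g=y_1T_1g+g+2n\,\pi g.$$

By (5), the entries of $X\langle y_1g\rangle$ with indices $1$ and $0$ are $T_1y_1g-g$ and $2n\,\pi g$. Therefore

$$X\langle y_1g\rangle=Y\langle T_1g\rangle+2n(\pi g)\,\mathrm{Id}.\tag{7}$$

From (5) and (7) we obtain

$$\begin{aligned}
X^2\langle f\rangle&=\langle T_1^2f\rangle,& XY\langle f\rangle&=\langle(T_1y_1+1)f\rangle,&\operatorname{tr}X\langle f\rangle&=2n\,\pi T_1f,\\
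Y^2\langle f\rangle&=\langle y_1^2f\rangle,& YX\langle f\rangle&=\langle(y_1T_1-1)f\rangle,&\operatorname{tr}Y\langle f\rangle&=2n\,\pi y_1f.
\end{aligned}$$

For $W$-invariant $f$ we also have $X(f\,\mathrm{Id})=\langle T_1f\rangle$ and $Y(f\,\mathrm{Id})=\langle y_1f\rangle$.

So an odd word $w$ acts by $f\mapsto\langle\tilde wf\rangle$, where $\tilde w$ is $w(T_1,y_1)$ plus a combination of shorter odd words. Odd words have trace zero, and the display gives the traces of nonempty even words. The same filtration argument identifies the image of $D^G$ with $\mathcal A$, and $\mathcal P_-$ with $\pi_-H\pi$.

Finally, (6) is a complex by (7). Its second map is onto because a nonempty even word is a letter times an odd word. ∎

The adjoint vector fields annihilate $\mathcal B^{G^\circ}$. By (a), the action of $D^G$ on this space factors through $\mathcal A$. Applying (a) to each matrix entry gives a well-defined graded surjection

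$$\mathcal P\otimes_{\mathcal A}M\twoheadrightarrow C.\tag{8}$$

### 4.3. Identification of the module

**Lemma 6.** *Up to a shift of grading, $H\pi\otimes_{\mathcal A}M\cong\Delta(\tau)$. Here $\tau=\lambda'$ in type A, and $\tau=(\beta',\alpha')$ in the other types.*

*Proof.* **Step 1: simplicity.** The right $\mathcal A$-module $H\pi$ is finitely generated. So the grading on $\tilde M=H\pi\otimes_{\mathcal A}M$ is bounded below, and the $T_i$ act locally nilpotently. By (b), $\tilde M$ is a direct sum of standard modules. Each $\pi\Delta(\tau)$ is nonzero and simple, so $M=\pi\tilde M$ is semisimple.

Let $\mathcal L\subset\mathcal B$ be the minimal extension. By Kashiwara's equivalence, a nonzero $G$-stable $D$-submodule of $\mathcal B$ restricts to all of $i_+\omega_O$ on $U$. It therefore contains $\mathcal L$.

Localize in $Y$ to the locus $\mathfrak h^{\rm reg}$ on which $W$ acts freely. By (c), the localization of $\mathcal L^{G^\circ}$ is nonzero. In type D, multiplication by $\operatorname{Pf}(Y)$ is invertible on it and exchanges its two $G/G^\circ$-isotypic parts. Hence $\mathcal L^G\ne0$ in all types.

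If $M_1\subset M$ is a nonzero $\mathcal A$-submodule, averaging over $G$ gives $M_1=(DM_1)^G\supset\mathcal L^G$. Since $M$ is semisimple, it is simple and equals $\mathcal L^G$. Thus $\tilde M=\Delta(\tau)$ for an irreducible $\tau$. The lowest graded piece of $\tilde M$ is killed by the $T_i$, so it is $1\otimes\tau$. The two gradings therefore agree up to a shift.

**Step 2: monodromy.** The localization of $\pi\Delta(\tau)$ has monodromy $\tau$. To see this, multiply the parameters by $z\in\mathbb C$. The monodromy character is entire in $z$ and equals that of $\tau$ at $z=0$. Near $z=0$, Tits' deformation theorem identifies it with the specialization of the corresponding generic Hecke character.

For symmetric and signed permutation groups, the generic characters are Laurent polynomials in the Hecke parameters, with no square roots [GP, Chapter 10]. So the monodromy character is periodic in $z$ with period $1$. At $z=1$ the Hecke algebra is $\mathbb CW$, and the monodromy is $\tau$.

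Since $M=\mathcal L^G$, comparison with (c) shows that $\tau|_{W^\circ}$ contains $\chi\otimes\operatorname{sgn}$. By (d), this proves the lemma in types A, B and C. In type D it shows that $\tau$ is $(\beta',\alpha')$ or $(\alpha',\beta')$.

**Step 3: the order of the pair in type D.** Write $\tau=(\mu,\nu)$. Step 1 also applies to the determinant-isotypic part $M^{\det}$ of $\mathcal B$. Multiplication by $\operatorname{Pf}(Y)$ twists the monodromy by the nontrivial character of $W/W^\circ$. So $M^{\det}\cong\pi\Delta(\nu,\mu)$.

The Euler operator $\frac12\operatorname{tr}YX$ acts on $\mathcal B$ as the degree plus a constant. Its radial part is $\sum y_iT_i$. On the part of $\pi\Delta(\tau)$ of polynomial degree $m$, this acts by the scalar

$$m+\sum_{\gamma>0}(s_\gamma|_\tau-1).$$

The sum is the same for $(\mu,\nu)$ and $(\nu,\mu)$.

The lowest polynomial degree in $\pi\Delta(\mu,\nu)$ is $2\sum_i(i-1)(\mu_i+\nu_i)+|\nu|$. Since $\delta\in M$ has the lowest degree in $M\oplus M^{\det}$, we get $|\nu|\le|\mu|$. It remains to show that $|\alpha|<|\beta|$ or $\alpha=\beta$.

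Summing over the beads $b$ of $\lambda$, we have

$$2(|\beta|-|\alpha|)=\sum_{b\text{ even}}b-\sum_{b\text{ odd}}(b-1).$$

The even parts of $\lambda$ come in equal pairs. Each pair gives two consecutive beads and contributes $0$ or $2$. The beads of the odd parts, in increasing order, alternate odd, even, …, odd, even. They contribute a positive amount if there are any. If there are no odd parts, all pairs of beads have the form $\{2r,2r+1\}$, so $\alpha=\beta$. ∎

### 4.4. Hilbert series

Put $S_\mu(q)=s_\mu(1,q,q^2,\dots)$, where $s_\mu$ is the Schur function. By [Ma, I.3, Example 3], the specialization $p_r=(1-u^r)/(1-q^r)$ sends $s_{\mu'}$ to

$$S_{\mu'}(q)\prod_{(i,j)\in\mu}(1-uq^{i-j}).$$

Moreover $S_{\mu'}(q)$ is a power of $q$ times $\prod_{s\in\mu}(1-q^{h(s)})^{-1}$. Differentiate at $u=0$, and recall that $\partial/\partial p_1$ removes a box. This gives

$$\frac1{1-q}\sum_{\kappa=\mu'-\square}S_\kappa(q)=R_\mu(q)\,S_{\mu'}(q).\tag{9}$$

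**Type A.** We have $[\pi\Delta(\lambda')]=S_{\lambda'}(q)$. Since $M$ begins in degree $0$, this gives the formula for $[M]$. By the branching rule, $[\pi'\Delta(\lambda')]$ is the left side of (9) for $\mu=\lambda$. Lemma 5 and (8) now give $[C]\le[\pi'\tilde M]=R_\lambda[M]$.

**The other types.** We have

$$[\pi\Delta(\beta',\alpha')]=q^{|\alpha|}S_{\beta'}(q^2)S_{\alpha'}(q^2).$$

The description of the even hook lengths after (d) gives the formula for $[M]$.

On restriction to $\langle s_1\rangle\times W'$, one removes a box either from $\beta'$, with $s_1$ acting by $1$, or from $\alpha'$, with $s_1$ acting by $-1$. Put $A=R_\alpha(q^2)$ and $B=R_\beta(q^2)$. Then (9) gives

$$[\pi_+\tilde M]=(A+B)[M],\qquad[\pi_-\tilde M]=(q^{-1}A+qB)[M].\tag{10}$$

For any partition $\mu$ with $k$ beads $b$, summing along rows gives

$$(1-q^{-1})R_\mu(q)=q^{k-1}\Big(\sum_{r=0}^{k-1}q^{-r}-\sum_bq^{-b}\Big).$$

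Apply this to $\lambda$, $\alpha$ and $\beta$, and separate even and odd exponents. The result is

$$R_\lambda(q)=\begin{cases}(1+q^{-1})A+(1+q)B&\text{in types C and D},\\ 1+(q^{-1}+q^{-2})A+(q+q^2)B&\text{in type B}.\end{cases}\tag{11}$$

In types C and D, Lemma 5 together with (8), (10) and (11) gives $[C]\le[\pi'\tilde M]=R_\lambda[M]$.

In type B, tensor (6) with $M$. The second map remains surjective. The first map is injective, because $y_1$ acts injectively on $\tilde M=\Delta(\tau)$. Adding the contribution of $\mathcal P_-$, we get

$$[C]\le(1+q+q^{-1})[\pi_-\tilde M]+[M]-[\pi_+\tilde M].$$

By (10) and (11), the right side equals $R_\lambda[M]$. This proves Proposition 4. ∎

## 5. Proof of Theorem A

**Germs.** Choose a small transversal $S$ to the orbit at $x$. An invariant generalized function supported on the orbit pulls back to $K\times S$ as $1\boxtimes P\delta_x$, where $P$ is a differential operator on $S$. In particular it has finite order, and it is automatically tempered.

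Conversely, consider a germ at $x$ that is supported on the orbit, annihilated by $\mathfrak k$, and fixed by $K_x$. It extends uniquely along the orbit by translation. So $\mathcal E_x$ is the filtered space of such germs.

**Descent.** We use Harish-Chandra's descent. Write the Jordan decomposition as $x=x_s+e$ or $x=x_s\exp e$, and let $L=Z_K(x_s)$. Consider the map from $K\times^L\mathfrak l$ given by

$$[g,z]\mapsto g(x_s+z)g^{-1}\qquad\text{or}\qquad[g,z]\mapsto g\,x_s\exp(z)\,g^{-1}.$$

It is a local diffeomorphism at $[1,e]$, because $\operatorname{ad}x$, respectively $\operatorname{Ad}x-1$, is invertible on $\mathfrak k/\mathfrak l$. Also $K_x=L_e$, by uniqueness of the Jordan decomposition.

By the description in terms of germs, $\mathcal E_x$ is isomorphic as a filtered space to the space $\mathcal E_e$ for $L$ acting on $\mathfrak l$. The representations of the stabilizers on the normal spaces also agree.

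**Complexification.** Let $G=\prod G_\nu$ be the complexification of $L$. Define $\mathcal B$, $\delta$ and $M$ for $(G,e)$ as in §3. Then $M=\bigotimes_\nu M_\nu$ as a filtered space. We claim that $\mathcal E_e\cong M$ as filtered spaces.

Identify generalized functions with distributions using Lebesgue measure on $\mathfrak l$. Let $\mu$ be the Liouville measure of $Le$. Choose complements $\mathfrak q$ to $\mathfrak l_e$ and $\mathfrak s$ to $[\mathfrak l,e]$. The map

$$(u,z)\mapsto\operatorname{Ad}(\exp u)(e+z),\qquad u\in\mathfrak q,\ z\in\mathfrak s,$$

gives real-analytic coordinates near $e$. They extend to holomorphic coordinates on $\mathfrak g$.

In these coordinates $\mu$ and $\delta$ are both the delta function of $z=0$ times the same analytic volume form in $u$, up to a constant. So $P\delta\mapsto P\mu$, for analytic differential operators $P$, identifies the analytic stalk $\mathcal B^{an}_e$ with the distribution germs supported on $z=0$ that have analytic coefficients. This identification preserves order and is equivariant for $\mathfrak l$ and $L_e$. By the first paragraph, every $\mathfrak l$-invariant germ supported on the orbit has analytic coefficients. Thus

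$$\mathcal E_e\cong\big((\mathcal B^{an}_e)^{\mathfrak g}\big)^{L_e}.$$

The group $G_e$ acts on $(\mathcal B^{an}_e)^{\mathfrak g}$ through its component group, and $L_e$ meets every component of $G_e$. For general linear $G_\nu$ this holds because the complex centralizer is connected. For $O(p,q)$ and $Sp_{2n}(\mathbb R)$, the reductive centralizer of a nilpotent element is a product of groups $O(p_i,q_i)$ and $Sp_{2m_i}(\mathbb R)$ [CM, §9.3]. Each of these meets every component of its complexification.

We may therefore replace $L_e$ by $G_e$. The resulting germs extend to $G$-invariant analytic sections along $Ge$. These sections are algebraic. Indeed, their pullbacks to $G\times S$, for an algebraic transversal $S$, have the algebraic form $1\boxtimes P\delta_e$, and they descend along the smooth action map. This proves the claim.

Setting $q=1$ in (4) and multiplying over $\nu$ gives the formula of Theorem A.

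Finally, suppose all the $G_\nu$ are general linear. Theorem B gives $\operatorname{gr}M=\mathbb C[\mathfrak g_e]^{G_e}$. The complexified normal space is $\mathfrak g_e^*$, and $L_e$ is Zariski dense in $G_e$. Hence (1) is an equality. ∎

## References

- **[AG]** A. Aizenbud, D. Gourevitch, *Invariant generalized functions supported on an orbit*, arXiv:1701.00411.
- **[BEG]** Yu. Berest, P. Etingof, V. Ginzburg, *Cherednik algebras and differential operators on quasi-invariants*, Duke Math. J. 118 (2003); arXiv:math/0111005.
- **[BS]** G. Bellamy, T. Schedler, *Filtrations on Springer fiber cohomology and Kostka polynomials*, arXiv:1509.02520.
- **[Ca]** R. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.
- **[CM]** D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
- **[ES]** P. Etingof, T. Schedler, *Traces on finite W-algebras*, arXiv:1004.4634.
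- **[GP]** M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
- **[Ha]** M. Haiman, *t,q-Catalan numbers and the Hilbert scheme*, Discrete Math. 193 (1998).
- **[HK]** R. Hotta, M. Kashiwara, *The invariant holonomic system on a semisimple Lie algebra*, Invent. Math. 75 (1984).
- **[LS]** T. Levasseur, J. T. Stafford, *The kernel of an homomorphism of Harish-Chandra*, Ann. Sci. École Norm. Sup. 29 (1996), 385–397.
- **[Ma]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- **[PPY]** D. Panyushev, A. Premet, O. Yakimova, *On symmetric invariants of centralisers in reductive Lie algebras*, arXiv:math/0610049.
- **[Pr]** C. Procesi, *The invariant theory of n×n matrices*, Adv. Math. 19 (1976).
- **[W]** N. Wallach, *Invariant differential operators on a reductive Lie algebra and Weyl group representations*, J. Amer. Math. Soc. 6 (1993).
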